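\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{problem}[theo]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}

\begin{document}
\title{Sharp uniform bounds for Moderately Discontinuous Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moderately Discontinuous Homology of a subanalytic germ with the inner or outer metric is finitely generated, and its jumping rates form a finite set of rational numbers. We prove a uniform and quantitative form of this theorem. Let $X\subset\RR^N$ be a closed germ which is a Boolean combination of $s$ sets from a fixed subanalytic family. In degree $k$ the rank is $O(s^{(k+1)(N-k-1)})$ for the outer metric and $O(s^{\max_{j\geq k}j(N-j)})$ for the inner metric, at every discontinuity rate. The first exponent is optimal for $0\leq k\leq N-1$, and the second for $2\leq k\leq N-3$. In particular, for $N\geq5$ the optimal exponent for the total rank is $\lfloor N^2/4\rfloor$ for both metrics. The jumping rates of all these germs lie in one finite set of rational numbers, independent of $s$.
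\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moderately Discontinuous Homology (MD Homology) was introduced by Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio in~\cite{FHPS}. It attaches to a metric subanalytic germ graded groups $MDH^b_\bullet$, for $b\in(0,\infty]$, and homomorphisms $MDH^b_\bullet\to MDH^{b'}_\bullet$ for $b\geq b'$. The values of $b$ across which these fail to be isomorphisms are the jumping rates. The finiteness theorems of \cite[Section 11]{FHPS} say that, for the inner and the outer metric, the groups are finitely generated and the jumping rates form a finite subset of $\QQ$. They concern one germ at a time and contain no estimate. In this paper we determine how large the invariant can be.

We measure germs by their combinatorial complexity, in the sense of Basu~\cite{Basu}. Fix a subanalytic family $\calA$ of subsets of $\RR^N$, $N\geq2$. Let $\calA_s$ be the class of closed germs $(X,0)$ which are Boolean combinations of $s$ members of $\calA$. The basic example is the class of closed semialgebraic germs described by $s$ polynomial inequalities of bounded degree. We prove the following for $X\in\calA_s$, for every $b$, and for $0\leq k\leq N-1$; in higher degrees the groups vanish. Coefficients are taken in any field, and the constants depend only on $\calA$.
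\begin{enumerate}
\item $\dim MDH^b_k(X,d_{out})=O(s^{(k+1)(N-k-1)})$ (Theorem~\ref{theo:outer}).
\item $\dim MDH^b_k(X,d_{inn})$ is $O(s^{\lfloor N^2/4\rfloor})$ if $k\leq N/2$, and $O(s^{k(N-k)})$ if $k\geq N/2$ (Theorem~\ref{theo:inner}).
\item One finite subset of $\QQ$, depending on $\calA$ but not on $s$ or $X$, contains all the jumping rates for both metrics (Theorems~\ref{theo:outer} and~\ref{theo:inner}).
\item The exponent in (1) is optimal for every $k$, already for quadratic polynomials. The exponent in (2) is optimal for $2\leq k\leq N-3$, already for cubic polynomials (Theorem~\ref{theo:sharp}).
\end{enumerate}
Thus the total rank is $O(s^{\lfloor N^2/4\rfloor})$. This is optimal for the outer metric in every dimension, and for the inner metric when $N\geq5$. By comparison, the total Betti number of an arrangement of $s$ sets in a sphere of $\RR^N$ is $O(s^{N-1})$, see~\cite{BPR,Basu}.

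Earlier work on the subject has been mostly qualitative. The papers following \cite{FHPS} develop the homotopy theory and compute the invariant for surfaces~\cite{FHP,MSS}, and we know of no general estimate for its rank. The closest result is Zell's theorem on Hausdorff limits~\cite{Zell}, based on the spectral sequence of~\cite{GVZ}. It applies to the outer metric at $b=1$, where MD Homology is the homology of the link of the tangent cone. For $s$ polynomials of degree $d$ it gives the bound $O(k^2s^2d)^{(k+1)N}$, so (1) improves the dependence on $s$ also in this case. For the inner metric the natural analogues are Reeb spaces, for which Basu, Cox and Percival~\cite{BCP} proved a singly exponential bound.

Our starting point is the comparison with horn neighborhoods proved in~\cite{FHPS}. We attach to $X$ a tree of Lipschitz cells of bounded complexity, with $O(s^{N-j})$ cells at level $j$. For the outer metric we show that $X$ satisfies the Mayer--Vietoris inequality as if it were the union of these cells, and that levels at most $k$ can be discarded in degree $k$. This fails for the inner metric, because two sheets may be joined through a long chain of cells. There we show that crossing one cell has a bounded effect on local connectivity, and a cancellation lemma for chain complexes turns this into a global estimate. Two standard techniques are borrowed: the count of sign conditions from~\cite{BPR,Basu}, adapted in Lemma~\ref{lem:cell}, and the elementary cancellation step of algebraic Morse theory (see~\cite{Sk}).

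\section{Horns and their homology}

\subsection{Setting}
Subanalytic means globally subanalytic. A \emph{family} is the collection of fibres of a subanalytic set under a coordinate projection. Germs are taken at the origin, and closed germs contain it. We write $\rho_Y$ for the euclidean distance to a set $Y$.

We use two kinds of constants. Those in $O(\cdot)$ depend only on the families involved, and so ultimately only on $\calA$. The notation $f\lesssim g$ means that $f\leq Lg$ near the origin for a constant $L$ which may depend on the individual germs; $f\asymp g$ means $f\lesssim g\lesssim f$.

Homology has coefficients in a field, on which no constant depends. For a locally closed subanalytic set $T$, let $\beta(T)$ be the total dimension of its Borel--Moore homology. It is additive on finite partitions into relatively open sets. If $T'$ is closed in $T$, each of $\beta(T)$, $\beta(T')$, $\beta(T\setminus T')$ is at most the sum of the other two. For closed sets, Mayer--Vietoris gives $\beta(\bigcup T_i)\leq\sum_{J\neq\emptyset}\beta(\bigcap_{i\in J}T_i)$.

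Besides triangulation and Hardt's Triviality Theorem~\cite{Dries}, which bounds $\beta$ on any family of compact sets, we use four known results.
\begin{enumerate}[(F1)]
\item (\cite[Proposition 5.2]{Miller}) If $\xi(a,t)$ is a subanalytic function, there is a finite set $Q\subset\QQ$ such that, for each $a$, either $\xi(a,t)=0$ for small $t>0$, or $\xi(a,t)\sim ct^q$ as $t\to0^+$ with $c\neq0$ and $q\in Q$.
\item (\cite[Section 1]{KP}) Every bounded subanalytic set has a finite partition into $L$-regular cells. In suitable orthonormal coordinates, each of these is built by successively taking graphs of, or bands between, subanalytic Lipschitz functions. If the set varies in a family, the number of cells is bounded and the cells vary in a family.
\item (\cite[Section 11]{FHPS}) For $X$ closed and $1\leq b<\infty$, the group $MDH^b_\bullet(X,d_{out})$ is the singular homology of the punctured germ $\bigcup_{y\in X}B(y,|y|^{b''})$, for all $b''>b$ close enough to $b$. The isomorphism is built from the natural maps between the chain complexes, so $MDH^b_\bullet\to MDH^{b'}_\bullet$ corresponds to the inclusion of these neighborhoods. For $b<1$ one gets the homology of a point, and for $b=\infty$ that of the link \cite[Sections 4 and 10]{FHPS}.
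\item (\cite{BM}, in the subanalytic form used in \cite[Section 11]{FHPS}) For a closed germ $X$ there is a subanalytic map $g:(X,0)\to(\RR^{N'},0)$ with $|g(x)-g(y)|\asymp d_{inn}(x,y)$.
\end{enumerate}

We call the closure $Y$ of a bounded $L$-regular cell a \emph{Lipschitz cell}. There is a subanalytic Lipschitz retraction $p_Y:\RR^N\to Y$: retract onto the base by induction, and truncate the last coordinate between the two bounding functions. Applying $p_Y$ to a segment, we see that any $x,y\in Y$ are joined in $Y$ by a path of length $\lesssim|x-y|$.

\subsection{The lattice of horns}

\begin{definition}
A \emph{gauge} is a Lipschitz subanalytic germ $\rho:\RR^N\to[0,\infty)$ with $\rho(0)=0$. A \emph{horn} is the class $\langle\rho\rangle$ of a gauge modulo $\asymp$. We put
$$\langle\rho\rangle\cup\langle\rho'\rangle=\langle\min(\rho,\rho')\rangle,\qquad \langle\rho\rangle\cap\langle\rho'\rangle=\langle\max(\rho,\rho')\rangle,$$
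and $\langle\rho\rangle\subset\langle\rho'\rangle$ if $\rho'\lesssim\rho$. The horn of a closed germ $Y$ is $[Y]=\langle\rho_Y\rangle$.
\end{definition}

Horns form a distributive lattice with least element $\emptyset=[\{0\}]$. We have $[Y\cup Y']=[Y]\cup[Y']$, but $[Y]\cap[Y']$ is in general larger than $[Y\cap Y']$. Write $\{\rho\leq r\}_t=\{x:|x|=t,\ \rho(x)\leq r\}$.

\begin{lema}\label{lem:hardt}
For every family of gauges there is a finite set $Q\subset\QQ$ with the following property. Let $\rho$ be in the family, let $1\leq b'\leq b<\infty$, and suppose that $(b',b]\cap Q=\emptyset$. If $\eta\leq\eta'$ are small enough, and then $t$ is small enough, the inclusion $\{\rho\leq\eta t^b\}_t\subset\{\rho\leq\eta't^{b'}\}_t$ is a homotopy equivalence.
\end{lema}
\begin{proof}
Apply Hardt's theorem to $(a,x)\mapsto(a,|x|,\rho_a(x))$ and take a cylindrical decomposition of the target. We get finitely many subanalytic functions $\xi(a,t)$ such that $\{\rho_a\leq r\}_t\subset\{\rho_a\leq r'\}_t$ is a homotopy equivalence whenever no $\xi(a,t)$ lies in $[r,r']$. Let $Q$ be given by (F1) for these functions. If $\xi(a,t)\sim ct^q$ with $c>0$, then either $q>b$ and $\xi<\eta t^b$, or $q\leq b'$ and $\xi>\eta't^{b'}$ provided that $\eta'<c$.
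\end{proof}

\begin{definition}
Let $E=\langle\rho\rangle$, $F=\langle\rho'\rangle$ and $1\leq b<\infty$. We define
$$H^b_\bullet(E|F)=H_\bullet\big(\{\min(\rho,\rho')\leq\eta t^b\}_t,\ \{\rho'\leq\eta t^b\}_t\big),\qquad 0<t\ll\eta\ll1 .$$
For $b\geq b'$ we let $H^{b,b'}_\bullet(E|F)$ be the homology of the mapping cone of the chain map induced by the inclusion of the pair for $b$ in the pair for $b'$. We omit $F$ if $F=\emptyset$.
\end{definition}

By the conical structure we may use the punctured germs $\{x\neq0:\rho(x)\leq\eta|x|^b\}$ instead of their links; these are definable in the o-minimal structure $\RR^\RR_{an}$ of~\cite{Miller}. Lemma~\ref{lem:hardt} with $b=b'$ shows that the groups do not depend on the \emph{amplitude} $\eta$, and hence not on the gauges representing $E$ and $F$. By (F3) and Lemma~\ref{lem:hardt},
\begin{equation}\label{eq:comp}
MDH^b_\bullet(X,d_{out})=H^b_\bullet([X]),
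\end{equation}
and $MDH^b_\bullet\to MDH^{b'}_\bullet$ is an isomorphism if and only if $H^{b,b'}_\bullet([X])=0$. For large $b$ the group~\eqref{eq:comp} is the homology of the link, that is $MDH^\infty_\bullet(X)$. By (F4) the same applies to the inner metric. So it is enough to consider $1\leq b<\infty$.

Let $H$ be either $H^b$ or $H^{b,b'}$, and put $h_i=\dim H_i$. We have the exact sequences of triples, excision $H(E|F)=H(E|E\cap F)$, and $h_i=0$ unless $0\leq i\leq N$; moreover $h^b_N=0$. Therefore
\begin{gather}
h_i(E)\leq h_i(E\cap F)+h_i(E|F),\qquad h_i(E|F)\leq h_i(E)+h_{i-1}(E\cap F),\label{eq:les}\\
h_i\Big(\bigcup_aE_a\Big|F\Big)\leq\sum_{J\neq\emptyset}h_{i+1-|J|}\Big(\bigcap_{a\in J}E_a\Big|F\Big).\label{eq:mv}
\end{gather}

\subsection{Horns inside a Lipschitz cell}

\begin{lema}\label{lem:sep}
Let a Lipschitz cell $Y$ be the union of two closed germs $T$ and $T'$. If $[T\cap T']\subset F$, then $h_i(E\cap[T]\,|F)\leq h_i(E\cap[Y]\,|F)$ for every horn $E$.
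\end{lema}
\begin{proof}
A path in $Y$ from $T$ to $T'$ meets $T\cap T'$. Using short paths we get $[T]\cap[T']=[T\cap T']\subset F$. So the composition
$$H(E\cap[T]\,|F)\to H(E\cap[Y]\,|F)\to H(E\cap[Y]\,|F\cup[T'])$$
is an isomorphism by excision.
\end{proof}

Given a finite list $\calW$ of closed germs and $S\subset\calW$, we put
$$E_S=\bigcap_{W\in S}[W],\qquad H(S;\calW)=H\Big(E_S\Big|\bigcup_{W\in\calW\setminus S}[W]\Big).$$

\begin{lema}\label{lem:cell}
Let $Y\ni0$ be a Lipschitz cell of dimension at most $j$, where $j\geq1$.
\begin{enumerate}[(a)]
\item If $E\subset[Y]$, then $H^b_i(E|F)=0$ for $i\geq j$.
\item If $\calW$ is a list of $D$ sets from a fixed family and $Y\in\calW$, then
$$\sum_{S\ni Y}\dim H^b_\bullet(S;\calW)=O(D^{j-1}).$$
\end{enumerate}
\end{lema}
\begin{proof}
The straight homotopy from the identity to $p_Y$ moves a point $x$ by $\lesssim\rho_Y(x)$, and gauges are Lipschitz. Hence, for some $L$, it carries the pair of punctured germs representing $(E,E\cap F)$ at amplitude $\eta$ into the same pair at amplitude $L\eta$. The inclusion of these pairs is an isomorphism in homology. So this isomorphism factors through the homology of the trace on $Y$ of the second pair. The link $Y_t$ of $Y$ has dimension at most $j-1$, which proves (a).

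For (b) pass to links, and increase the amplitude once more, to $2L\eta$. For any choice of numbers $r_W\in[L\eta t^b,2L\eta t^b]$ we obtain $\dim H^b_\bullet(S;\calW)\leq\beta(\sigma_S)$, where
$$\sigma_S=\{x\in Y_t:\rho_W(x)\leq r_W\text{ if and only if }W\in S\}.$$
Put $Z_J=\{x\in Y_t:\rho_W(x)=r_W\text{ for all }W\in J\}$. Choosing the $r_W$ one after another outside finite sets, we can arrange that $Z_J$ is empty or of dimension at most $j-1-|J|$. Let $Z_J^\circ=Z_J\setminus\bigcup_{J'\supsetneq J}Z_{J'}$. Each $\sigma_S$ is filtered by closed subsets with differences $\sigma_S\cap Z_J^\circ$. For fixed $J$ these sets form a partition of $Z_J^\circ$ into relatively open sets. Hence
$$\sum_S\beta(\sigma_S)\leq\sum_J\beta(Z_J^\circ)\leq\sum_{J\subset J'}\beta(Z_{J'}).$$
The last sum has $O(D^{j-1})$ nonzero terms, and each is $O(1)$.
\end{proof}

\section{The pieces of a Boolean combination}\label{sec:pieces}

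Let $X\in\calA_s$. A subanalytic set $A$ is a Boolean combination of the closed sets $\overline A$, $\overline{\overline A\setminus A},\dots$, of which at most $N+1$ are nonempty. After enlarging $\calA$ and multiplying $s$ by $N+1$, we may therefore assume that $X$ is a Boolean combination of \emph{closed} members $A_1,\dots,A_s$ of $\calA$.

To a compact subanalytic set $Z$ we attach a list $\calC(Z)$ of Lipschitz cells, by induction on $\dim Z$. Take the closures $Y_1,\dots,Y_l$ of the cells of a partition given by (F2), and append the lists $\calC(\bigcap_{a\in J}Y_a)$ for $|J|\geq2$. These intersections have smaller dimension than $Z$. The cells of $\calC(Z)$ have union $Z$. If $Z$ varies in a family, they are bounded in number and vary in a family.

\begin{definition}
The cube $[-1,1]^N$ is the only \emph{piece} of \emph{level} $N$. For a piece $Y$ put
$$Z_i(Y)=Y\cap A_i\cap\overline{Y\setminus A_i}.$$
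If $Y$ has level $j\geq2$, its \emph{children} are the entries of the lists $\calC(Z_1(Y)),\dots,\calC(Z_s(Y))$ which contain the origin. They are pieces of level $j-1$.
\end{definition}

Pieces are counted with repetitions, so each piece other than the cube has exactly one parent. Let $\calP_j$ be the list of pieces of level $j$, let $\calP_{\geq j}=\bigcup_{i\geq j}\calP_i$, and let $\calP=\calP_{\geq1}$. Denote by $Y^\partial$ the union of $\{0\}$ and the children of $Y$. Since $\dim Z_i(Y)<\dim Y$, we have the following:
\begin{itemize}
\item the pieces belong to a family depending only on $\calA$;
\item $|\calP_{\geq j}|=O(s^{N-j})$, and pieces of level $j$ have dimension at most $j$;
\item near the origin, $X\cap(Y\setminus Y^\partial)$ is open and closed in $Y\setminus Y^\partial$, because this is so for each $A_i$.
\end{itemize}
From now on $Q$ is the set given by Lemma~\ref{lem:hardt} for the gauges $\max(\rho_{Y_0},\dots,\rho_{Y_N})$, where the $Y_a$ run through the members of this family that contain the origin. It depends only on $\calA$.

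\begin{lema}\label{lem:nojump}
If $(b',b]\cap Q=\emptyset$, then $H^{b,b'}(E|F)=0$ for all horns $E,F$ obtained from horns of pieces by unions and intersections.
\end{lema}
\begin{proof}
By the choice of $Q$, the theory $H^{b,b'}$ vanishes on intersections of at most $N+1$ horns of pieces. By~\eqref{eq:mv} for $i\leq N$ it vanishes on every union $U$ of horns of pieces. It then vanishes on $E_S\cap U$ for all $S$ and $U$, by induction on $|S|$: use Mayer--Vietoris for $E_S\cap[Y]$ and $E_S\cap U$, whose union is $E_S\cap([Y]\cup U)$. In particular it vanishes on all intersections, and we conclude by~\eqref{eq:mv} and~\eqref{eq:les}.
\end{proof}

The next lemma is needed for the inner metric. Let $z\neq0$ be near the origin and let $B_r$ be the closed ball of radius $r$ centered at $z$. A radius $r<|z|$ is \emph{good} if $Y\cap B_r$ is empty or contractible for every piece $Y$.

\begin{lema}\label{lem:good}
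\begin{enumerate}[(a)]
\item There is $L$, independent of $z$, such that every interval $[r,Lr]\subset(0,|z|)$ contains a good radius.
\item If $r<r'$ are good, then
$$\dim H_\bullet(X\cap B_{r'},X\cap B_r)\leq2^N\,\#\{Y\in\calP:r<\rho_Y(z)\leq r'\}.$$
\end{enumerate}
\end{lema}
\begin{proof}
By Hardt's theorem, a number of points bounded independently of $z$ cuts $(0,\infty)$ into intervals on which all the inclusions $Y\cap B_r\subset Y\cap B_{r'}$ are homotopy equivalences. On the other hand, applying $p_Y$ to segments shows that a nonempty $Y\cap B_r$ is contractible inside $Y\cap B_{L_0r}$, for a fixed $L_0$. So $r$ is good whenever $[r,L_0r]$ lies in one of the intervals. This gives (a).

For $T$ locally closed put $\beta_i(T)=\sum_\sigma\beta(T\cap\sigma\cap(B_{r'}\setminus B_r))$, where $\sigma$ runs through the atoms of the Boolean algebra generated by $A_1,\dots,A_i$. Then $\beta_0(Y)$ is $1$ if $r<\rho_Y(z)\leq r'$, and $0$ for the other pieces. Let $Z=Z_i(Y)$. The sets $(Y\cap A_i)\setminus Z$ and $Y\setminus A_i$ are open in $Y\setminus Z$ and form a partition of it. Hence
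\begin{align*}
\beta_i(Y)&=\beta_{i-1}(Y\cap A_i)+\beta_{i-1}(Y\setminus A_i)\leq\beta_{i-1}(Z)+\beta_{i-1}(Y\setminus Z)\\
&\leq\beta_{i-1}(Y)+2\beta_{i-1}(Z)\leq\beta_{i-1}(Y)+2\sum_{W\in\calC(Z)}\beta_{i-1}(W),
\end{align*}
the last step by Mayer--Vietoris. The entries of $\calC(Z)$ which are not pieces miss $B_{r'}$. By induction on the level $j$ of $Y$ we get $\beta_i(Y)\leq2^j\sum\beta_0(W)$ for all $i$, where $W$ runs through $Y$ and its descendants. Finally, $X$ is filtered by closed subsets whose differences are atoms. So $\beta_0(X)\leq\beta_s([-1,1]^N)$, which proves (b).
\end{proof}

\section{The outer metric}

\begin{theo}\label{theo:outer}
Let $X\in\calA_s$. For every $b\in(0,\infty]$ and $0\leq k\leq N-1$,
$$\dim MDH^b_k(X,d_{out})=O\big(s^{(k+1)(N-k-1)}\big).$$
The jumping rates of $(X,d_{out})$ belong to $Q\cup\{1\}$.
\end{theo}

Let $\Gamma_j$ be the union of $\{0\}$ and the pieces of level $j$, so that $\{0\}=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_N$. The theorem follows from the next inequality, which holds both for $H^b$ and for $H^{b,b'}$.

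\begin{prop}\label{prop:outer}
For $0\leq m\leq j\leq N$ put $X^j=\Gamma_m\cup(X\cap\Gamma_j)$. For every horn $E$ and every $i$,
$$h_i(E\cap[X^j])\leq\sum_{\emptyset\neq I\subset\calP_m\cup\dots\cup\calP_j}h_{i+1-|I|}(E\cap E_I).$$
\end{prop}
\begin{proof}
We use induction on $j$. For $j=m$ this is~\eqref{eq:mv}. Let $j>m$ and $F=[X^{j-1}]$. The set $X^j$ is the union of $X^{j-1}$ and the sets $X\cap Y$ with $Y\in\calP_j$. By~\eqref{eq:les} and~\eqref{eq:mv},
$$h_i(E\cap[X^j])\leq h_i(E\cap F)+\sum_{\emptyset\neq J\subset\calP_j}h_{i+1-|J|}\Big(E\cap\bigcap_{Y\in J}[X\cap Y]\,\Big|F\Big).$$
For $Y\in\calP_j$, the germs $X\cap Y$ and $\overline{Y\setminus X}\cup\{0\}$ meet inside $X\cap Y^\partial\subset X^{j-1}$. By Lemma~\ref{lem:sep} we may replace the horns $[X\cap Y]$ by $[Y]$, one at a time. By~\eqref{eq:les}, the term indexed by $J$ is therefore at most
$$h_{i+1-|J|}(E\cap E_J)+h_{i-|J|}(E\cap E_J\cap F).$$
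Apply the induction hypothesis to the second summand. The result is the sum of the terms of the statement with $I\cap\calP_j=J$. The induction hypothesis for $h_i(E\cap F)$ gives the terms with $I\cap\calP_j=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:outer}]
Add the pieces of level $k+1$ to $X$ one at a time. By Lemma~\ref{lem:cell}(a) the relative groups vanish in degree $k+1$, so $H^b_k([X])$ injects into $H^b_k([X\cup\Gamma_{k+1}])$. Proposition~\ref{prop:outer} with $m=k+1$, $j=N$ and $E=[\RR^N]$ gives
$$h^b_k([X])\leq\sum_{I\subset\calP_{\geq k+1},\ 1\leq|I|\leq k+1}h^b_{k+1-|I|}(E_I).$$
There are $O(s^{(k+1)(N-k-1)})$ terms. Each is a Betti number of a member of a fixed family, and so is $O(1)$.

If $(b',b]\cap Q=\emptyset$, Proposition~\ref{prop:outer} with $m=0$ and Lemma~\ref{lem:nojump} give $H^{b,b'}([X])=0$. This proves the second assertion.
\end{proof}

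\section{A cancellation lemma}

This section is linear algebra. Let $C$ be a finite dimensional chain complex over a field, with a homogeneous basis. A basis element $c'$ is a \emph{face} of a basis element $c$ if it occurs in $\partial c$. A set of basis elements is \emph{closed} if it spans a subcomplex. A difference $\sigma$ of closed sets spans a subquotient complex, whose Betti numbers we denote by $b_k(\sigma)$.

Suppose given lists $\calP_1,\dots,\calP_N$ of closed sets, with union $\calP$. A \emph{$j$-stratum} is a class of the relation ``to belong to the same members of $\calP_{\geq j}$''. There is a single $(N+1)$-stratum.

\begin{lema}\label{lem:cancel}
Let $\Lambda_a^-\subset\Lambda_a^+$, $1\leq a\leq n$, be closed sets. Suppose that, whenever $c'$ is a face of $c$,
\begin{equation}\label{eq:hyp}
\#\{(a,\pm):c'\in\Lambda_a^\pm,\ c\notin\Lambda_a^\pm\}\leq w\cdot\#\{Y\in\calP:c'\in Y,\ c\notin Y\}.
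\end{equation}
Then
$$\sum_ab_k(\Lambda_a^+\setminus\Lambda_a^-)\leq n\,b_k(C)+w\sum_{j=1}^N\sum_{Y\in\calP_j}\sum_{\sigma\subset Y}\big(b_k(\sigma)+b_{k-1}(\sigma)\big),$$
where $\sigma$ runs through the $j$-strata contained in $Y$.
\end{lema}

The point is that a member of $\calP_j$ is subdivided only by the members of $\calP_{\geq j}$, and not by the much more numerous sets of lower level.

\begin{proof}
Write $[x:y]$ for the coefficient of $y$ in $\partial x$. If $[c:c']\neq0$ we can \emph{cancel} the pair $(c,c')$: delete both elements and replace $[x:y]$ by
$$[x:y]-[x:c']\,[c:c']^{-1}[c:y].$$
This gives a complex with the same homology. Suppose that $c$ and $c'$ lie in the same $j$-stratum, and let $i\geq j$. If the correction term is nonzero, every member of $\calP_{\geq i}$ containing $x$ contains $c'$ and $c$, and every member containing $c$ contains $y$. So the members of $\calP_{\geq i}$ remain closed. Moreover, a coefficient inside an $i$-stratum can change only if that stratum contains $c$, and there the operation is again a cancellation. So all $i$-strata keep their homology.

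For $j=1,\dots,N+1$ in turn, cancel pairs lying in a common $j$-stratum for as long as possible. After stage $j$ each $j$-stratum $\sigma$ has zero differential, and hence has exactly $b_k(\sigma)$ elements left in degree $k$. At the end, $b_k(C)$ elements are left in degree $k$.

Let $D_{k+1}$ and $U_k$ be the sets of first and second entries of the cancelled pairs of degrees $(k+1,k)$. For a set $\Lambda$ which is closed in the original complex put
$$e_k(\Lambda)=|U_k\cap\Lambda|-|D_{k+1}\cap\Lambda|.$$
If $Y\in\calP_j$, a pair cancelled at a stage $\leq j$ contributes $0$ to $e_k(Y)$. Therefore
\begin{equation}\label{eq:eY}
e_k(Y)\leq\sum_{\sigma\subset Y}b_k(\sigma)\qquad(\sigma\text{ a $j$-stratum}).
\end{equation}

On the matrix of $\partial:C_{k+1}\to C_k$, a cancellation in these degrees is a step of Gaussian elimination, and a cancellation in adjacent degrees only deletes a row or a column. Hence the submatrix $M_k$ of the \emph{original} matrix with rows $U_k$ and columns $D_{k+1}$ is invertible. A nonzero term of its determinant gives a bijection $\mu:D_{k+1}\to U_k$ such that $\mu(c)$ is a face of $c$ in the original complex. For $\Lambda$ closed we then have
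$$e_k(\Lambda)=\#\{c\in D_{k+1}:\mu(c)\in\Lambda,\ c\notin\Lambda\}.$$
Summing~\eqref{eq:hyp} over the pairs $(c,\mu(c))$ gives
\begin{equation}\label{eq:eL}
\sum_{a,\pm}e_k(\Lambda_a^\pm)\leq w\sum_{Y\in\calP}e_k(Y).
\end{equation}

Finally let $\Lambda^-\subset\Lambda^+$ be closed, and put $\Lambda=\Lambda^+\setminus\Lambda^-$. The columns of $M_k$ in $\Lambda^+$ are independent and are supported on the rows in $\Lambda^+$. Deleting the rows in $\Lambda^-$, we see that the differential of $\Lambda$ from degree $k+1$ to degree $k$ has rank at least $|D_{k+1}\cap\Lambda^+|-|U_k\cap\Lambda^-|$. In degree $k$ the set $\Lambda$ has at most $b_k(C)+|U_k\cap\Lambda|+|D_k\cap\Lambda|$ elements. Subtracting the ranks of the two adjacent differentials,
$$b_k(\Lambda)\leq b_k(C)+e_k(\Lambda^+)+e_{k-1}(\Lambda^-).$$
The lemma follows from this, \eqref{eq:eL} and~\eqref{eq:eY}.
\end{proof}

\section{The inner metric}

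\begin{theo}\label{theo:inner}
Let $X\in\calA_s$. For every $b\in(0,\infty]$ and $0\leq k\leq N-1$,
$$\dim MDH^b_k(X,d_{inn})=O\big(s^{\max_{k\leq j\leq N}j(N-j)}\big),$$
and the groups vanish for $k\geq N$. The jumping rates of $(X,d_{inn})$ belong to $Q\cup\{1\}$.
\end{theo}

We first bound the inner homology by that of certain pairs of horns in $\RR^N$, one pair for each piece. Then we check that these pairs satisfy~\eqref{eq:hyp}.

\subsection{Reduction to pairs of horns}
Fix a small compact representative of $X$ and a map $g$ as in (F4). For $T\subset X$ let $\widehat T$ be the graph of $g|_T$. Let $d$ be the metric on $X$ induced by the outer metric of $\widehat X$. Then $d(x,y)\geq|x-y|$ and $d\asymp d_{inn}$, so $MDH^b_\bullet(X,d_{inn})=H^b_\bullet([\widehat X])$.

Since $X$ is a finite union of Lipschitz cells, two points in the same connected component of the intersection of $X$ with a ball of radius $r$ satisfy $d\lesssim r$. Also $|g(x)|\lesssim|x|$. We may therefore compute $H([\widehat X])$ inside a cone $\{(z,u)\in\RR^N\times\RR^{N'}:|u|\leq L|z|\}$ with $L$ large, using $|z|$ in place of the norm. Horns in this cone and their homology are defined exactly as before.

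Order the pieces as $Y_1,Y_2,\dots$ by nondecreasing level, and put
$$X_i=\{0\}\cup\big(X\cap(Y_1\cup\dots\cup Y_i)\big).$$
For $Y=Y_i$ we have $X\cap Y^\partial\subset X_{i-1}$. Define $1$-Lipschitz gauges by
$$\delta_Y(z)=\min_{x\in X\cap Y}\big(|z-x|+d(x,X_{i-1})\big),$$
$$\lambda_Y^+=\min(\rho_{Y^\partial},\rho_{X\cap Y}),\qquad\lambda_Y^-=\min(\rho_{Y^\partial},\delta_Y).$$
Notice that $\lambda_Y^+=\min(\rho_{X\cap Y},\lambda_Y^-)\leq\lambda_Y^-$.

A path in $Y$ starting in $X$ stays in $X$ until it meets $Y^\partial$. Hence, for $x\in X\cap Y$ and $y\in Y$,
\begin{equation}\label{eq:path}
\text{either }\ y\in X\text{ and }d(x,y)\lesssim|x-y|,\quad\text{or }\ d(x,X\cap Y^\partial)\lesssim|x-y|.
\end{equation}
The second case cannot occur if $|x-y|$ is small compared with $\rho_{Y^\partial}(x)$. Take for $y$ a point realizing $\rho_{Y^\partial}(x)$, and then a point realizing $\delta_Y(x)$. We obtain
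\begin{equation}\label{eq:lambda}
\lambda_Y^-(x)\asymp d(x,X_{i-1})\qquad\text{for }x\in X\cap Y.
\end{equation}

\begin{prop}\label{prop:reduction}
For $H=H^b$ and for $H=H^{b,b'}$,
$$h_k([\widehat X])\leq\sum_{Y\in\calP}h_k\big(\langle\lambda_Y^+\rangle\,\big|\,\langle\lambda_Y^-\rangle\big).$$
\end{prop}
\begin{proof}
Let $Y=Y_i$, $T=X\cap Y$ and $\lambda=\lambda_Y^-$, and let $\pi(z,u)=z$. By~\eqref{eq:lambda} the gauges $\rho_{\widehat X_{i-1}}$ and $\lambda\circ\pi$ are comparable on $\widehat T$, so their horns have the same intersection with $[\widehat T]$. By excision,
$$H([\widehat X_i]\,|\,[\widehat X_{i-1}])=H([\widehat T]\,|\,\langle\lambda\circ\pi\rangle).$$
It is enough to show that $\pi$ induces an isomorphism from this group to $H([T]\,|\,\langle\lambda\rangle)=H(\langle\lambda_Y^+\rangle|\langle\lambda_Y^-\rangle)$. By the Five Lemma we may take $H=H^b$.

Dugundji's construction gives a continuous extension $\tilde g$ of $g|_T$ such that $\tilde g(z)$ is a convex combination of values $g(y)$ with $y\in T$ and $|y-z|\leq3\rho_T(z)$. (Use a partition of unity subordinate to the balls $B(a,\rho_T(a)/2)$, $a\notin T$.) Let $\epsilon>0$ be a small constant, and let $x\in T$ satisfy $|x-z|\leq\epsilon\lambda(z)$. For each such $y$ we have $|x-y|\leq4|x-z|$, and the first case of~\eqref{eq:path} holds. Hence $|\tilde g(z)-g(x)|\lesssim|x-z|$.

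Apply this to a point $x$ realizing $\rho_T(z)$, and to a point $x$ such that $(x,g(x))$ realizes $\rho_{\widehat T}(z,u)$, whenever these distances are at most $\epsilon\lambda(z)$. It follows that
$$\min\big(\rho_{\widehat T}(z,u),\lambda(z)\big)\asymp\min\big(\rho_T(z)+|u-\tilde g(z)|,\lambda(z)\big).$$
Moving $u$ linearly to $\tilde g(z)$ does not increase the right hand side, and preserves $|z|$ and $\lambda(z)$. So $\pi$ and $z\mapsto(z,\tilde g(z))$ are homotopy inverse maps of pairs, up to a bounded change of amplitude.
\end{proof}

\subsection{The local estimate}
Let $\calR$ be the list of all the gauges $\rho_Y$, $\lambda_Y^+$, $\lambda_Y^-$ for $Y\in\calP$. Given $K>1$, we say that $R>0$ is a \emph{gap} at $z$ if $KR\leq|z|$ and no member of $\calR$ has its value at $z$ in $(R,KR)$.

\begin{prop}\label{prop:local}
If $K$ is large enough, then for all $z$ near the origin and all gaps $R\leq R'$ at $z$,
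$$\#\{(Y,\pm):R<\lambda_Y^\pm(z)\leq R'\}\leq(2^N+4)\,\#\{Y:R<\rho_Y(z)\leq R'\}.$$
\end{prop}

Here $K$ depends on $X$, but the factor $2^N+4$ does not.

\begin{proof}
The constants in $\lesssim$ below do not depend on $K$. Call $Y$ a \emph{leader} for the gap $R$ if $\lambda_Y^+(z)\leq R<\lambda_Y^-(z)$. By Lemma~\ref{lem:good}(a), choose good radii $R_1\in[R,LR]$ and $R_2\in[\sqrt KR,L\sqrt KR]$.

\textsc{Claim}: the number of leaders is the number of connected components of $X\cap B_{R_1}$.

Let $Y=Y_i$ be a leader. Then $\lambda_Y^-(z)\geq KR$. So there is $x_Y\in X\cap Y\cap B_R$, and both $\rho_{Y^\partial}(x_Y)$ and $d(x_Y,X_{i-1})$ are at least $(K-1)R$. The points attached to two different leaders are thus at distance $d\geq(K-1)R$. They lie in different components, since components have $d$-diameter $\lesssim R$.

Conversely, let $x\in X\cap B_{R_1}$, and let $Y=Y_i$ be a piece containing $x$. Then $\lambda_Y^+(z)\leq|x-z|<KR$, so $\lambda_Y^+(z)\leq R$. If $Y$ is not a leader, then $\lambda_Y^-(z)\leq R$, and \eqref{eq:lambda} gives a point of $X_{i-1}$ at distance $d\lesssim R$ from $x$. This point is not the origin because $|z|\geq KR$, so it lies in an earlier piece. After at most $|\calP|$ repetitions we reach a leader $Y$ and a point $y\in X\cap Y$ with $d(x,y)\lesssim R$. By~\eqref{eq:path} also $d(x_Y,y)\lesssim R$. Hence $x$ and $x_Y$ are joined by a path in $X\cap B_{R_2}$. By Lemma~\ref{lem:good}(b) the inclusion $X\cap B_{R_1}\subset X\cap B_{R_2}$ is an isomorphism in homology. So $x$ and $x_Y$ lie in the same component of $X\cap B_{R_1}$, and the claim is proved.

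If $R'<KR$, both sides of the inequality vanish. Assume $R'\geq KR$. Let $n$, $n^+$, $n^-$ be the numbers of pieces $Y$ for which $\rho_Y(z)$, $\lambda_Y^+(z)$, $\lambda_Y^-(z)$, respectively, lies in $(R,R']$. The numbers of leaders for $R'$ and for $R$ differ by $n^+-n^-$. By the claim and Lemma~\ref{lem:good}(b), $|n^+-n^-|\leq2^Nn$.

It remains to show that $n^+\leq2n$. Let $R<\lambda_Y^+(z)\leq R'$. If $\rho_{Y^\partial}(z)\leq R'$, then $Y$ is the parent of one of the $n$ pieces. Otherwise $\rho_{Y^\partial}(z)\geq KR'$, and $X\cap Y$ meets $B_{R'}$. By~\eqref{eq:path}, a point of $Y$ nearest to $z$ then lies in $X$. So $\rho_Y(z)=\lambda_Y^+(z)$, and $Y$ is itself one of the $n$ pieces.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:inner}}
Fix $K$ as in Proposition~\ref{prop:local}. We choose representatives of our horns for which every point comes with a gap. For $\rho\in\calR$ put
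$$\tilde\rho=\min_{S\subset\calR,\ S\ni\rho}K^{-|S|}\max_{\tau\in S}\tau .$$
This is a gauge, and $\tilde\rho\asymp\rho$. Let $r=\eta t^b$ with $0<t\ll\eta\ll1$, and let $|z|=t$. The subsets $S\subset\calR$ whose members are all at most $K^{|S|}r$ at $z$ are closed under unions. The largest of them is $S(z)=\{\rho:\tilde\rho(z)\leq r\}$. Put $R(z)=K^{|S(z)|}r$. At $z$ the members of $S(z)$ are at most $R(z)$, and by maximality the other members of $\calR$ exceed $KR(z)$. Since $\eta$ is small, $KR(z)\leq t$.

Triangulate the sphere of radius $t$ compatibly with all the sets $\{\tilde\rho\leq r\}_t$, and let $C$ be its simplicial chain complex. The subcomplexes given by $\tilde\rho_Y$ and $\tilde\lambda_Y^\pm$ are closed sets of basis elements, which we denote by $Y$ and $\Lambda_Y^\pm$. On each open simplex $c$ the functions $S$ and $R$ are constant. Let $c'$ be a face of $c$, and take $z\in c'$. Then $S(c)\subset S(c')$. By continuity both $R(c)$ and $R(c')$ are gaps at $z$, and $S(c')\setminus S(c)$ consists of the gauges whose value at $z$ lies in $(R(c),R(c')]$. So Proposition~\ref{prop:local} is exactly hypothesis~\eqref{eq:hyp}, with $w=2^N+4$.

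The $j$-strata contained in $Y\in\calP_j$ have homology $H^b(S;\calP_{\geq j})$, with $Y\in S\subset\calP_{\geq j}$. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:cancel} give
\begin{equation}\label{eq:final}
h_k([\widehat X])\leq|\calP|\,b_k(C)+w\sum_{j=1}^N\sum_{Y\in\calP_j}\sum_{S\ni Y}\big(h_k(S;\calP_{\geq j})+h_{k-1}(S;\calP_{\geq j})\big)
\end{equation}
for $H=H^b$. By Lemma~\ref{lem:cell}(a) the levels $j<k$ contribute nothing. By Lemma~\ref{lem:cell}(b), a level $j\geq k$ contributes
$$O\big(s^{N-j}\cdot s^{(N-j)(j-1)}\big)=O\big(s^{j(N-j)}\big).$$
The first term is $O(s^{N-1})$, which is the bound for $j=N-1$. This proves the estimate. The vanishing for $k\geq N$ follows from Proposition~\ref{prop:reduction}.

Now let $(b',b]\cap Q=\emptyset$. Triangulate the sphere compatibly with the sets above for both $r=\eta t^b$ and $r'=\eta t^{b'}$, and let $C$ be the mapping cone of the identity of its chain complex. Each simplex gives two basis elements. Define $S$ and $R$ using $r$ on the source copy and $r'$ on the target copy. The closed sets $Y$ and $\Lambda^\pm_Y$ now span the mapping cones of the corresponding inclusions. The only new faces are these: the target copy of a simplex is a face of its source copy. At a point of that simplex both values of $R$ are gaps, so~\eqref{eq:hyp} holds again. Hence~\eqref{eq:final} holds for $H=H^{b,b'}$. Its right hand side is zero, by Lemma~\ref{lem:nojump} and because $C$ is acyclic. Thus $MDH^b_\bullet(X,d_{inn})\to MDH^{b'}_\bullet(X,d_{inn})$ is an isomorphism.\qed

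\section{Optimality of the exponents}

\begin{theo}\label{theo:sharp}
There is $\epsilon>0$, depending only on $N$, such that the following hold for all large $s$.
\begin{enumerate}[(a)]
\item For $0\leq k\leq N-1$ there is a closed germ $X\subset\RR^N$, described by $s$ polynomials of degree at most $2$, with
$$\dim MDH^1_k(X,d_{out})\geq\epsilon\,s^{(k+1)(N-k-1)}.$$
\item For $2\leq k\leq N-3$ there is a closed germ $X\subset\RR^N$, described by $s$ polynomials of degree at most $3$, with
$$\dim MDH^1_k(X,d_{inn})\geq\epsilon\,s^{\max_{k\leq j\leq N}j(N-j)}.$$
\end{enumerate}
\end{theo}
\begin{proof}
By \cite[Section 13]{FHPS}, $MDH^1_\bullet$ is the homology of the punctured tangent cone for the outer metric, and of the punctured Gromov tangent cone for the inner metric.

Write $\RR^N=\RR\times\RR^m\times\RR^c$ with coordinates $(t,x,y)$, and for $t>0$ put $v=x/t$ and $u=y/t^2$. Let $q\geq2$ be an integer, and define
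$$[q]=\{0,\dots,q-1\},\qquad M=q^{c+1}-1=q^{N-m}-1,\qquad I=[-1,M+1]^m.$$
For $1\leq l\leq m$ let $G_l=\{v\in I:v_l\in\{0,\dots,M\}\}$.

(a) For $k=N-1$ take $X=\RR^N$. Otherwise let $m=k+1$. Let $X$ consist of the origin and the points with $t>0$, $v\in I$, $u\in[q]^c$ and
\begin{equation}\label{eq:digits}
v_l-\sum_{a=1}^cq^au_a\in[q]
\end{equation}
for some $l$. This is a closed germ described by $O(q)$ polynomials of degree at most $2$. By expansion in base $q$, its tangent cone is the cone over $G_1\cup\dots\cup G_m$. The nerve of the cover of this set by hyperplane sections is the join of $m$ sets of $M+1$ points. So its reduced homology in degree $m-1$ has dimension $M^m$, as required.

(b) Let $m=\max(k,\lfloor N/2\rfloor)$. Then $c\geq2$, and $m(N-m)$ is the required exponent. Put $p=m-k+1$. Consider the graph with vertices $0,\dots,p$ and edges $1,\dots,m$, where the edge $l$ joins $l-1$ to $l$ if $l\leq p$, and joins $0$ to $p$ if $l>p$. It consists of $k$ paths from $0$ to $p$.

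Choose disjoint connected compact polyhedra $P_0,\dots,P_p$ and disjoint boxes $D_1,\dots,D_m$ in the $u$-space, such that $D_l$ meets $\bigcup P_e$ exactly in two opposite facets, one in the polyhedron of each end of the edge $l$. For this, draw the graph in the plane with horizontal segments as vertices and rectangles as edges, and multiply by a cube. In $D_l$ take affine coordinates, again denoted by $u$, in which $D_l=[-1,q]^c$ and the two facets are $u_2=-1$ and $u_2=q$. Attach to these facets the disjoint teeth
$$\{u_1=i,\ u_2\leq q-1\}\quad\text{and}\quad\{u_1=i+t,\ u_2\geq0\},\qquad i\in[q].$$
Let $P_e(t)$ be $P_e$ together with all its teeth. Define $X$ as the union of the origin, the \emph{sheets} $\{v\in I,\ u\in P_e(t)\}$, and for each $l$ the \emph{bridges} given by
$$v\in I,\qquad u\in D_l,\qquad u_1\in[q]+[0,t],\qquad u_2,\dots,u_c\in[q],\qquad\text{and~\eqref{eq:digits}}.$$
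This closed germ is described by $O(q)$ conditions affine in $(t,v,u)$, hence by $O(q)$ polynomials of degree at most $3$.

Fix $q$ and work at distance $\lesssim r$ from the origin. Projection to $(t,x)$ identifies each sheet, with its own inner metric, with the convex cone over $I$, up to an error $\lesssim r^2$. The bridges in $D_l$ join the two corresponding sheets by paths of length $\lesssim r^2$. They do so over every point of the cone over $G_l$, and their projections stay within $\lesssim r^2$ of that cone. By convexity, up to such errors a shortest path visits each sheet at most once, so the errors do not accumulate. Hence the Gromov tangent cone is the cone over the complex $T$ obtained from $p+1$ copies of $I$ by gluing, for each edge $l$, the copies at its ends along $G_l$.

Give $I$ its decomposition into unit cubes. The cells of $T$ over a cell of $I$ correspond to the components of the spanning subgraph formed by the edges $l$ for which $G_l$ contains that cell. The cycle spaces of these subgraphs form a chain complex $Z$. Put $G_0=G_1\cap\dots\cap G_p$ and $G=G_0\cup G_{p+1}\cup\dots\cup G_m$. A cycle of a subgraph is a combination, with coefficients of sum zero, of those of the $k$ paths that it contains. So we have exact sequences of cellular chain complexes
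$$0\to Z\to\bigoplus_{l=1}^mC_\bullet(G_l)\to\bigoplus_{e=0}^pC_\bullet(I)\to C_\bullet(T)\to0,$$
$$0\to Z\to C_\bullet(G_0)\oplus\bigoplus_{l>p}C_\bullet(G_l)\to C_\bullet(G)\to0.$$
Each $G_l$, $l\geq0$, is a disjoint union of convex sets. The nerve argument of (a) gives $\dim H_{k-1}(G)=((M+1)^p-1)M^{k-1}\geq M^m$. The second sequence gives $\dim H_{k-2}(Z)\geq M^m$, and the first then gives $\dim H_k(T)\geq M^m-m(M+1)$. Since $m\geq2$, this finishes the proof.
\end{proof}

\section{Final remarks and open questions}

\subsection{Other coefficients}
By (F3) and (F4), the groups are homology groups of compact polyhedra, and the homomorphisms between them are induced by inclusions. Neither our constants nor the set $Q$ depend on the field. By the Universal Coefficient Theorem, Theorems~\ref{theo:outer} and~\ref{theo:inner} therefore also bound the minimal number of generators of the integral groups. Their assertions on jumping rates hold with coefficients in any abelian group.

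\subsection{What is not settled}
For the inner metric we do not claim that the exponent is optimal in the degrees $0$, $1$, $N-2$ and $N-1$. In degree $0$, for instance, the rank is at most the number of components of the link, which is $O(s^{N-1})$.

We have also not estimated the constants in terms of the degrees of the polynomials. Multiplying together equations in Theorem~\ref{theo:sharp}(a), one obtains germs described by a bounded number of polynomials of degree at most $\delta$, for which the rank in degree $k$ has order $\delta^{(k+1)(N-k-1)}$. So for $N\geq5$ MD Homology satisfies no bound of Thom--Milnor type $O(\delta^N)$.

\begin{problem}
Is $\dim MDH^b_k(X,d_{out})\leq C_N(s\delta)^{(k+1)(N-k-1)}$ for every closed germ $X\subset\RR^N$ described by $s$ polynomials of degree at most $\delta$?
\end{problem}

\end{document}
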